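\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\id}{Id}
\newcommand{\sF}{\mathsf F}
\newcommand{\sR}{\mathsf R}
\newcommand{\sT}{\mathsf T}
\newcommand{\sD}{\mathsf D}
\newcommand{\sB}{\mathsf B}
\newcommand{\sE}{\mathsf E}
\newcommand{\gf}{\mathfrak g}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\GBr}{\mathcal{GB}r}
\newcommand{\sh}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prps}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\title{On generalised braids and Fourier-Mukai transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

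\begin{document}

\begin{abstract}
We extend the Khovanov-Thomas braid group action on the derived category of $T^*\mathrm{Fl}_n$ to an action of generalised braids, whose strands may merge and split, on the derived categories of the cotangent bundles of all partial flag varieties. Such an extension was conjectured by Anno and Logvinenko and constructed by De Biase for $n=3$. We construct it for every $n$, and more generally for every semisimple group, and show that its crossings are uniquely determined. We also prove a skein relation for strands of arbitrary multiplicities. It expresses each crossing through the fork functors, their adjoints and shorter crossings. When one of the two strands is simple, the crossing is the cone of a base change map and the double crossing is a $\mathbb P$-twist.
\end{abstract}

\maketitle

\section{Introduction}

Many symmetries of the derived category $D(X)$ of a variety are twists, that is, cones of adjunction counits. In \cite{AL12} Anno and Logvinenko wrote these counits down for Fourier-Mukai transforms, which made twists computable on non-proper varieties. The application they announced was to explain why the spherical twists on the cotangent bundle of a flag variety braid. This grew into a conjecture: the braid group action should be one part of a larger network of functors, governed entirely by adjunctions. In this paper we construct that network.

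Let $\mathbf G$ be a semisimple group with Weyl group $W$ and set of simple roots $S$. For $I\subset S$ let $P_I$ be the standard parabolic subgroup and put $Y_I=\mathbf G/P_I$ and $M_I=T^*Y_I$. For $I\subset J$ we have a correspondence
\begin{equation}
M_J\xleftarrow{\ p\ }Y_I\times_{Y_J}M_J\xrightarrow{\ j\ }M_I
\end{equation}
in which $p$ is a flag bundle and $j$ is a closed immersion. The \emph{fork functor} and its right adjoint are
\begin{equation}\label{eqn-fork}
F^J_I=j_*p^*\colon D(M_J)\to D(M_I),\qquad R^J_I=p_*j^!\colon D(M_I)\to D(M_J).
\end{equation}

For $\mathbf G=\mathrm{SL}_n$ the subsets $I$ are the ordered partitions of $n$. We picture a partition as a row of strands with multiplicities, so that a fork splits strands apart. The functor which splits a strand of multiplicity $2$ is spherical. Khovanov and Thomas \cite{KT} proved that the resulting twists $T_s$ of $D(M_\emptyset)$ satisfy the braid relations.

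A \emph{generalised braid} is a braid whose strands are allowed to merge and to split. These form a category $\GBr_n$. Anno and Logvinenko conjectured that the Khovanov-Thomas action extends to a \emph{skein-triangulated} representation of $\GBr_n$ on the categories $D(M_I)$. Roughly, this means a representation which is generated from the forks by the triangle $FR\to\id\to T_s$ and its analogues for higher multiplicities. De Biase \cite{DeB} proved this for $n=3$ and recorded the general case as open.

We construct the representation for all $n$, and in every Dynkin type, in Theorem \ref{thm-action}. The higher skein relation is Theorem \ref{thm-skein}. For two strands of multiplicities $a$ and $b$ it concerns the functor $FR$ which merges $(a,b)$ into $a+b$ and then splits this into $(b,a)$. It says that $FR$ is an iterated cone of the functors
\begin{equation}\label{eqn-intro-skein}
\Bigl((a,b)\xrightarrow{F}(i,a-i,b-i,i)\xrightarrow{T_{a-i,b-i}}(i,b-i,a-i,i)\xrightarrow{R}(b,a)\Bigr)[-(a-i)(b-i)]
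\end{equation}
for $0\le i\le\min(a,b)$, each taken once. Here $T_{c,d}$ is the crossing of two strands of multiplicities $c$ and $d$. The term $i=0$ is $T_{a,b}[-ab]$, and for $a=b=1$ we recover the definition of the spherical twist.

A word on scope. The general axioms for skein-triangulated representations are in work of Anno and Logvinenko which was not available to us, and we follow the account of the conjecture in \cite{DeB}. By the uniqueness in Theorem \ref{thm-action}, any representation by Fourier-Mukai transforms with the forks \eqref{eqn-fork} and the twists $T_s$ has the crossings constructed here. As in \cite{DeB} the action is weak: relations hold up to isomorphism, and we claim no coherence between these isomorphisms.

There is a good deal of related work in type A. Cautis, Kamnitzer and Licata \cite{CKL,CK} obtained equivalences between the categories $D(M_I)$, and braid relations between them, from categorical $\mathfrak{sl}_m$-actions. In \cite{CDK} such equivalences are derived from Hodge modules. The Rickard complexes which define them are known to slide past forks \cite{Cau15}. In singular Soergel bimodules of type A they satisfy skein relations \cite{HRW} and form a perverse schober \cite{DW}. Thus in type A the individual relations have counterparts in that literature. Our proof uses neither categorical Lie algebra actions nor Rickard complexes, which is why it applies to every $\mathbf G$. The shape of Theorem \ref{thm-skein} is that of the Mackey formula, of the standard filtrations in \cite{Wil}, and of the Langlands formula in \cite{KSSY}.

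The construction occupies Section \ref{section-action}. We do not guess the crossing of two multiple strands. We split both into simple strands, cross these, and show that the result descends along the fork. The reason is that forks preserve indecomposability (Lemma \ref{lemma-descent}), so it is enough to descend up to a direct summand. We run this argument in Soergel bimodules. We then transport it to the Grothendieck alterations of $\operatorname{Lie}\mathbf G$, using a theorem of Bezrukavnikov and Riche \cite{BR} and restriction to regular elements in the manner of \cite{MaR}. A form of linear Koszul duality \cite{MR,Isik} carries it from there to the cotangent bundles.

Section \ref{section-skein} proves the skein relations. Section \ref{section-example} works them out for the Mukai flop and for $T^*\mathrm{Gr}(2,4)$.

\section{Preliminaries}

We work over an algebraically closed field $k$ of characteristic $0$ and take $\mathbf G$ simply connected, with Lie algebra $\gf$ and Cartan subalgebra $\mathfrak t$. We use the same letter for a simple root and its reflection. We write $W_I$ for the subgroup generated by $I$, $w_I$ for its longest element, and $\ell$ for the length. Functors are derived and $D(-)$ is the bounded derived category of coherent sheaves. Morphisms, isomorphisms and cones of Fourier-Mukai transforms always mean those of their kernels.

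\subsection{Generalised braids}

\begin{defn}
The category $\GBr(W)$ has the subsets of $S$ as objects. Its morphisms are generated by \emph{forks} $f^J_I\colon J\to I$ and \emph{merges} $g^J_I\colon I\to J$ for $I\subset J$, and by invertible \emph{crossings} $t_{w,I}\colon I\to wI$ for those $w\in W$ which send all the roots in $I$ to simple roots. The relations are:
\begin{itemize}
\item[(B1)] \emph{Multifork.} $f^I_I=g^I_I=\id$, $\ f^J_If^K_J=f^K_I$ and $g^K_Jg^J_I=g^K_I$.
\item[(B2)] \emph{Braid.} $t_{v,wI}\,t_{w,I}=t_{vw,I}$ if $\ell(vw)=\ell(v)+\ell(w)$.
\item[(B3)] \emph{Pitchfork.} $t_{w,I}f^J_I=f^{wJ}_{wI}t_{w,J}$ and $g^{wJ}_{wI}t_{w,I}=t_{w,J}\,g^J_I$ if $I\subset J$ and $wJ\subset S$.
\item[(B4)] \emph{Distant commutation.} $f^K_Jg^K_I=g^J_{I\cap J}f^I_{I\cap J}$ if $I,J\subset K$ and each connected component of the Dynkin diagram of $K$ lies in $I$ or in $J$.
\end{itemize}
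A \emph{representation} of $\GBr(W)$ assigns a Fourier-Mukai transform to each generator, so that crossings go to equivalences and the relations become isomorphisms.
\end{defn}

For $W=S_n$ the crossing $t_{a,b}$ is $t_{w,I}$ with $w$ the permutation of length $ab$ which exchanges two adjacent blocks of sizes $a$ and $b$. Relations (B1)--(B4) contain the multifork, braid, inverse and pitchfork relations of \cite{DeB}, together with their reflections, for all multiplicities. They also say that generators on disjoint sets of strands commute. Hence a representation of $\GBr(S_n)$ is a representation of $\GBr_n$.

\subsection{Soergel bimodules}\label{section-soergel}

Let $A=k[\mathfrak t]$, with linear forms in degree $1$, and let $A^I$ be the ring of $W_I$-invariants. We write $N\sh m_i=N_{i+m}$. For $I\subset J$ there is an isomorphism of graded $A^J$-modules $A^I\simeq A^J\otimes H^J_I$, where the degree $i$ part of $H^J_I$ is $H^{2i}(P_J/P_I,k)$.

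Let $\sF^J_I$ be $A^I$ viewed as an $(A^I,A^J)$-bimodule, and let $\sR^J_I$ be $A^I$ viewed as an $(A^J,A^I)$-bimodule. Tensor products are written as juxtaposition. Then $\sR^J_I$ is right adjoint to $\sF^J_I$ and
\begin{equation}\label{eqn-loop}
\sR^J_I\sF^J_I\simeq\id\otimes H^J_I .
\end{equation}
We abbreviate $\sF_I=\sF^I_\emptyset$, $\sR_I=\sR^I_\emptyset$ and $H_I=H^I_\emptyset$, and put $\sB_I=\sF_I\sR_I=A\otimes_{A^I}A$.

A \emph{web} is a composition of $\sF$'s and $\sR$'s. Let $\mathcal S(I,J)$ be the category of direct summands of finite sums of shifted webs from $I$ to $J$. These are the singular Soergel bimodules of \cite{Wil}. Let $\mathcal K(I,J)$ be its bounded homotopy category. It is idempotent complete with finite-dimensional Hom spaces, so it is Krull-Schmidt. Put
\[
\sT_s=\Cone(\sB_s\to A)\in\mathcal K(\emptyset,\emptyset),
\]
the cone of the counit. We use the following results.

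\begin{enumerate}
\item[(S1)] \cite{Soe}. If $w_I=s_1\cdots s_l$ is reduced, then $\sB_I$ is a direct summand of $\sB_{s_1}\cdots\sB_{s_l}$. It is the only indecomposable summand which is not a shift of a summand of a shorter product of the $\sB_s$ with $s\in I$.

\item[(S2)] \cite{Rou}. The $\sT_s$ are invertible and satisfy the braid relations. So we can define $\sT_w$ by a reduced word, and put $\sD_w=(\sT_{w^{-1}})^{-1}$. The objects $\sT_v\sh m$ with $v\le w$ generate the same triangulated subcategory as the $\sD_v\sh m$ with $v\le w$. For $w=w_S$ it contains all products of the $\sB_s$ and their summands.

\item[(S3)] \cite{LW}. Write $\Hom^{\bullet\bullet}(N,N')=\bigoplus_{m,i}\Hom(N,N'\sh m[i])$. Then $\Hom^{\bullet\bullet}(\sT_w,\sD_v)=0$ for $v\ne w$, while $\Hom^{\bullet\bullet}(\sT_w,\sD_w)\simeq A\sh{\ell(w)}[-2\ell(w)]$.
\end{enumerate}

By (S2) and (S3) we have
\begin{equation}\label{eqn-semiorth}
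\Hom^{\bullet\bullet}(\sT_w,\sT_v)=0\ \text{ unless } w\le v,\qquad \Hom^{\bullet\bullet}(\sT_w,\sT_w)=A .
\end{equation}
The counit splits after composing with $\sF_s$ or with $\sR_s$. Together with \eqref{eqn-loop} this gives
\begin{equation}\label{eqn-absorb}
\sT_s\sF_I\simeq\sF_I\sh{-1}[1],\qquad \sR_I\sT_s\simeq\sR_I\sh{-1}[1]\qquad(s\in I).
\end{equation}

Finally, let $N$ be a web from $I$ to $J$. Insert $\sR_L\sF_L\simeq\id\otimes H_L$ at each intermediate object $L$ of $N$. This shows that
\begin{equation}\label{eqn-reduce-web}
\sF_JN\sR_I\ \text{ is a direct summand of a product of the } \sB_L .
\end{equation}
In particular, by (S1) and (S2), the $\sT_w\sh m$ generate $\mathcal K(\emptyset,\emptyset)$.

\subsection{Grothendieck alterations}\label{section-alterations}

Let $X_I=\mathbf G\times^{P_I}\mathfrak p_I$ and $X=X_\emptyset$, with $\Gm$ scaling $\mathfrak p_I$. Each $X_I$ is smooth of dimension $d=\dim\gf$ and has trivial canonical bundle. It maps to $\Spec A^I$. For $I\subset J$ there is a projective, surjective, generically finite map $\pi\colon X_I\to X_J$ over $X_S=\gf$. Over the regular elements of $\gf$ we have
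\begin{equation}\label{eqn-regular}
X_I^{\rm reg}=\gf^{\rm reg}\times_{\Spec A^S}\Spec A^I,
\end{equation}
and the complement of $X_I^{\rm reg}$ in $X_I$ has codimension at least $2$.

Since the canonical bundles are trivial, $\pi^!$ is $\pi^*$ twisted by a character of $\Gm$. By Grauert-Riemenschneider vanishing and duality, $\pi_*\mathcal O_{X_I}$ is a vector bundle. The natural map
\begin{equation}\label{eqn-pushforward}
A^I\otimes_{A^J}\mathcal O_{X_J}\to\pi_*\mathcal O_{X_I}
\end{equation}
is an isomorphism on $X_J^{\rm reg}$ by \eqref{eqn-regular}, and hence everywhere.

Let $Z_w\subset X\times X$ be the closure of the graph of the action of $w$ on $X^{\rm reg}$. The variety $Z_s$ is smooth and there is an exact sequence
\begin{equation}\label{eqn-Zs}
0\to\mathcal O_\Delta\to\mathcal O_{X\times_{X_s}X}\to\mathcal O_{Z_s}\to0 .
\end{equation}
The one deep geometric result we need is the following.

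\begin{enumerate}
\item[(BR)] \cite[\S2]{BR}. Each $Z_w$ is Cohen-Macaulay. If $w=s_1\cdots s_l$ is reduced, then $\mathcal O_{Z_w}$ is the convolution of $\mathcal O_{Z_{s_1}},\dots,\mathcal O_{Z_{s_l}}$.
\end{enumerate}

\section{The action of generalised braids}\label{section-action}

Let $T_s$ be the twist of $F^{\{s\}}_\emptyset$, and put $G^J_I=R^J_I[\dim P_J/P_I]$.

\begin{theorem}\label{thm-action}
There is a representation of $\GBr(W)$ on the categories $D(T^*(\mathbf G/P_I))$ with
\[
f^J_I\mapsto F^J_I,\qquad g^J_I\mapsto G^J_I,\qquad t_{s,\emptyset}\mapsto T_s .
\]
These conditions determine the image $T_{w,I}$ of each crossing $t_{w,I}$ up to isomorphism.
\end{theorem}

The proof is given at the end of the section.

\subsection{Bimodule case}

Everything rests on the following descent property of the forks.

\begin{lemma}\label{lemma-descent}
Let $N,N'\in\mathcal K(I,J)$.
\begin{enumerate}
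\item If $\sF_JN\simeq\sF_JN'$, then $N\simeq N'$.
\item Every direct summand of $\sF_JN$ is isomorphic to $\sF_JN_0$ for a direct summand $N_0$ of $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Hom^\bullet(N,N')=\bigoplus_m\Hom(N,N'\sh m)$. Left multiplication makes this a finitely generated graded $A^J$-module, and composition is $A^J$-bilinear. Since $A$ is free over $A^J$, adjunction shows that the natural map
\begin{equation}\label{eqn-hom-base-change}
A\otimes_{A^J}\Hom^\bullet(N,N')\to\Hom^\bullet(\sF_JN,\sF_JN')
\end{equation}
is bijective. It respects composition.

Let $A_+\subset A$ and $A^J_+\subset A^J$ be the ideals of elements of positive degree. The ring $\End^\bullet(\sF_JN)$ is bounded below in degree, and $A_+^r$ lives in degrees $\ge r$. So the degree zero part of $A_+\End^\bullet(\sF_JN)$ is a nilpotent ideal of $\End(\sF_JN)$. The same holds for $A^J_+\End^\bullet(N)$.

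Let $u\colon\sF_JN\to\sF_JN'$ be an isomorphism. By \eqref{eqn-hom-base-change} we can write $u=\sF_J(u_0)+u'$ with $u_0\colon N\to N'$ and $u'\in A_+\Hom^\bullet$. As $u^{-1}u'$ is nilpotent, $\sF_J(u_0)$ is an isomorphism. By \eqref{eqn-loop} the cone of $u_0$ is a summand of $\sR_J\sF_J\Cone(u_0)=0$. This proves (1).

By \eqref{eqn-hom-base-change} we also have $\End^\bullet(\sF_JN)/A_+\simeq\End^\bullet(N)/A^J_+$. Thus $\End(\sF_JN)$ and $\End(N)$ agree modulo nilpotent ideals, and one is local if and only if the other is. So $\sF_J$ preserves indecomposability, and (2) follows by Krull-Schmidt.
\end{proof}

\begin{lemma}\label{lemma-conjugate}
If $wI\subset S$, then $\sT_w\sB_I\simeq\sB_{wI}\sT_w$.
\end{lemma}

\begin{proof}
Consider the exact monoidal autoequivalence $c=\sT_w(-)\sT_w^{-1}$ of $\mathcal K(\emptyset,\emptyset)$. Let $s\in I$ and let $s'\in wI$ be its image. Then $ws=s'w$ has length $\ell(w)+1$, so $c(\sT_s)\simeq\sT_{s'}$. The space $\Hom(A,\sT_s)$ is one-dimensional, and the cone of any non-zero element of it is $\sB_s[1]$. Hence $c(\sB_s)\simeq\sB_{s'}$.

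Therefore $c$ takes the product of the $\sB_s$ along a word in $I$ to the product along the corresponding word in $wI$. The characterisation in (S1) now gives $c(\sB_I)\simeq\sB_{wI}$.
\end{proof}

\begin{prps}\label{prps-bimodule-action}
If $wI\subset S$, there is an object $\sT_{w,I}\in\mathcal K(I,wI)$, unique up to isomorphism, such that
\begin{equation}\label{eqn-define-T}
\sF_{wI}\sT_{w,I}\simeq\sT_w\sF_I .
\end{equation}
It is invertible, and the objects $\sF^J_I$, $\sR^J_I$, $\sT_{w,I}$ satisfy {\rm(B1)--(B4)}. If moreover $I\subset K$ and $w\in W_K$, then
\begin{equation}\label{eqn-absorb-general}
\sT_{w,I}\sF^K_I\simeq\sF^K_{wI}\sh{-\ell(w)}[\ell(w)] .
\end{equation}
\end{prps}

\begin{proof}
By \eqref{eqn-loop}, $\sF_I$ is a summand of $\sB_I\sF_I$. So by Lemma \ref{lemma-conjugate}, $\sT_w\sF_I$ is a summand of
\[
\sT_w\sB_I\sF_I\simeq\sF_{wI}\,(\sR_{wI}\sT_w\sF_I).
\]
Lemma \ref{lemma-descent} gives the existence and the uniqueness of $\sT_{w,I}$.

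In the same way there is an object $\sT'$ with $\sF_I\sT'\simeq\sT_w^{-1}\sF_{wI}$. Then $\sF_I\sT'\sT_{w,I}\simeq\sF_I$ and $\sF_{wI}\sT_{w,I}\sT'\simeq\sF_{wI}$. By Lemma \ref{lemma-descent}(1), $\sT'$ is inverse to $\sT_{w,I}$.

Relation (B1) is clear. For (B2) and the first half of (B3) we compose on the left with the fork to $\emptyset$ and use \eqref{eqn-define-T}:
\begin{gather*}
\sF_{vwI}\sT_{v,wI}\sT_{w,I}\simeq\sT_v\sT_w\sF_I\simeq\sF_{vwI}\sT_{vw,I},\\
\sF_{wI}\sT_{w,I}\sF^J_I\simeq\sT_w\sF_J\simeq\sF_{wI}\sF^{wJ}_{wI}\sT_{w,J}.
\end{gather*}
We then cancel that fork by Lemma \ref{lemma-descent}(1). The same method deduces \eqref{eqn-absorb-general} from \eqref{eqn-absorb}. Taking right adjoints in the first half of (B3) gives $\sR^J_I\sT_{w,I}^{-1}\simeq\sT_{w,J}^{-1}\sR^{wJ}_{wI}$, which is the second half.

For (B4), write $K=K_1\sqcup K_2$ with $K_1\subset I$ orthogonal to $K_2\subset J$. Then $A=A_1\otimes A_2$, where $W_{K_i}$ acts only on $A_i$. Hence
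\[
A^J\otimes_{A^K}A^I=A_1^{J\cap K_1}\otimes A_2^{I\cap K_2}=A^{I\cap J}. \qedhere
\]
\end{proof}

\subsection{Geometric case}

In this subsection derived categories carry their standard enhancements. Let $\mathcal E(I,J)$ be the category of continuous $D_{qc}([\gf/\Gm])$-linear functors from $D_{qc}([X_I/\Gm])$ to $D_{qc}([X_J/\Gm])$. By \cite{BFN} it is the category of $\Gm$-equivariant kernels on the derived fibre product $X_I\times_\gf X_J$.

A web $N$ defines a \emph{geometric web} $\widetilde N\in\mathcal E(I,J)$, obtained by replacing each $\sF$ by $\pi^*$ and each $\sR$ by $\pi_*$. The shift $\sh m$ becomes the twist by a character. By \eqref{eqn-regular}, the restriction of $\widetilde N$ to $\gf^{\rm reg}$ is
\begin{equation}\label{eqn-web-on-regular}
\widetilde N^{\rm reg}=\mathcal O_{\gf^{\rm reg}}\otimes_{A^S}N .
\end{equation}
This identification respects composition, units and counits.

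\begin{lemma}\label{lemma-extend}
Let $N,N'$ be shifted webs from $I$ to $J$. Then $\Hom(\widetilde N,\widetilde N'[i])=0$ for $i<0$, and the restriction map
\[
\Hom(\widetilde N,\widetilde N')\to\Hom(\widetilde N^{\rm reg},\widetilde N'^{\,\rm reg})
\]
is bijective.
\end{lemma}

\begin{proof}
Call a pair of kernels \emph{good} if both assertions hold for it and for all its twists by characters. Goodness passes to direct summands. The right adjoint $\widetilde N^\dagger$ of $\widetilde N$ is a twist of the reversed geometric web, and adjunctions restrict to $\gf^{\rm reg}$. So $(\widetilde N,\widetilde N')$ is good if and only if $(\id,\widetilde N^\dagger\widetilde N')$ is.

\emph{Step 1. If $\mathcal M\in\mathcal E(\emptyset,\emptyset)$ is a Cohen-Macaulay sheaf of pure dimension $d$, then $(\id,\mathcal M)$ is good.} The kernel of $\id$ is the sheaf $\mathcal O_\Delta$, so there are no negative Exts. Let $Z\subset\Delta$ be the complement of $X^{\rm reg}$. As $\dim Z\le d-2$, the local cohomology sheaves $\mathcal H^0_Z$ and $\mathcal H^1_Z$ of $\mathcal M$ vanish. Locally $\mathcal Hom(\mathcal O_\Delta,\mathcal M)$ is the kernel of a map $\mathcal M\to\mathcal M^{\oplus r}$, so they vanish for this sheaf too. Its sections therefore extend uniquely across $Z$.

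\emph{Step 2. Every product of the $\widetilde\sB_s$ is such a sheaf.} This can be checked on $X\times X$, forgetting the grading. It suffices to show that $\widetilde\sB_s*\mathcal O_{Z_w}$ is always a sheaf filtered by various $\mathcal O_{Z_v}$, since these are Cohen-Macaulay by (BR). If $sw>w$, then by \eqref{eqn-Zs} and (BR) it is an extension of $\mathcal O_{Z_{sw}}$ by $\mathcal O_{Z_w}$. Suppose that $sw<w$. The two projections $Z_s\to X$ are proper birational maps of smooth varieties, and they agree over $X_s$. Hence $\widetilde\sB_s*\mathcal O_{Z_s}\simeq\widetilde\sB_s$. By (BR) we get $\widetilde\sB_s*\mathcal O_{Z_w}\simeq\widetilde\sB_s*\mathcal O_{Z_{sw}}$, which is the previous case.

\emph{Step 3. Each $\widetilde\sB_L$ is a summand of a product of the $\widetilde\sB_s$.} The scheme $X\times_{X_L}X$ is a union of $d$-dimensional vector bundles over $\mathbf G$-orbits in $Y_\emptyset\times Y_\emptyset$. It thus has the expected dimension and is a local complete intersection. So $\widetilde\sB_L$, being its structure sheaf, is as in Step 1.

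Let $C$ be the product of the $\sB_s$ along a reduced word for $w_L$. By \eqref{eqn-pushforward}, composing $\widetilde\sB_L$ on either side with itself, or with $\widetilde\sB_s$ for $s\in L$, gives a sum of twists of $\widetilde\sB_L$. Hence all pairs formed from $\widetilde\sB_L$ and $\widetilde C$ are good. By (S1) there are maps $\sB_L\to C\to\sB_L$ which compose to the identity. By \eqref{eqn-web-on-regular} and goodness they extend to maps $\widetilde\sB_L\to\widetilde C\to\widetilde\sB_L$ with the same property.

\emph{Step 4.} By \eqref{eqn-pushforward}, statement \eqref{eqn-reduce-web} holds for geometric webs too. So Steps 1--3 show that the pair $(\widetilde\sF_J\widetilde N\widetilde\sR_I,\ \widetilde\sF_J\widetilde N'\widetilde\sR_I)$ is good. By adjunction so is $(\widetilde N,\ \widetilde\sR_J\widetilde\sF_J\widetilde N'\widetilde\sR_I\widetilde\sF_I)$. The second member of this pair has $\widetilde N'$ as a summand.
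\end{proof}

\begin{prps}\label{prps-theta}
There are exact functors $\Theta\colon\mathcal K(I,J)\to D(M_I\times M_J)$, compatible with composition, such that
\[
\Theta(N\sh1)\simeq\Theta(N)[2],\qquad\Theta(\sF^J_I)\simeq F^J_I,\qquad\Theta(\sR^J_I)\simeq R^J_I .
\]
They take the unit and the counit of $(\sF^J_I,\sR^J_I)$ to those of $(F^J_I,R^J_I)$.
\end{prps}

\begin{proof}
By \eqref{eqn-web-on-regular} and Lemma \ref{lemma-extend}, a map of shifted webs $N\to N'$ extends uniquely to a map $\widetilde N\to\widetilde N'$. Uniqueness makes this assignment compatible with both compositions of maps, and with units and counits. As there are no negative Exts, the mapping spaces between geometric webs are discrete, so no higher coherences have to be chosen. We obtain additive functors $\mathcal S(I,J)\to\mathcal E(I,J)$ compatible with composition. Totalisation of bounded complexes extends them to exact functors $\mathcal K(I,J)\to\mathcal E(I,J)$ with the same property.

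Now let $Q\subset\gf\times\gf^*$ be the quadric $\xi(x)=0$, with $\Gm$ acting on the first factor. Let $Q_I=X_I\times_\gf Q$. This is a hypersurface in $X_I\times\gf^*$, so it equals the derived fibre product. By base change, objects of $\mathcal E(I,J)$ give functors $D_{qc}([Q_I/\Gm])\to D_{qc}([Q_J/\Gm])$.

The maps $\pi\colon Q_I\to Q_J$ are proper and of finite Tor-dimension. So $\pi^*$ and $\pi_*$ preserve both bounded coherent complexes and perfect complexes. The same then holds for every functor coming from $\mathcal K(I,J)$. These functors therefore descend to the singularity categories
\[
D_{\rm sg}(I)=D([Q_I/\Gm])/D_{\rm perf}([Q_I/\Gm]).
\]
Since $Q_I$ is cut out by a function of degree $1$, we have $\sh1\simeq[2]$ on $D_{\rm sg}(I)$.

The variety $X_I\times\gf^*$ is a vector bundle over $Y_I\times\gf^*$, and $\xi(x)$ is linear on its fibres. The corresponding section of the dual bundle is regular, with zero locus
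\[
\{(\mathfrak p,\xi):\xi|_{\mathfrak p}=0\}=M_I .
\]
In this situation the theorem of Isik and Shipman \cite{Isik,Shi} states that
\[
i_*q^*\colon D(M_I)\to D_{\rm sg}(I),\qquad\text{where}\quad M_I\xleftarrow{\ q\ }X_I\times_{Y_I}M_I\xrightarrow{\ i\ }Q_I,
\]
is an equivalence. Thus each $N\in\mathcal K(I,J)$ gives an enhanced functor $D(M_I)\to D(M_J)$. By \cite{Toen} such functors, and their morphisms, are the same as quasi-coherent kernels and their morphisms. This defines $\Theta$.

Let $I\subset J$. The preimage of $X_J\times_{Y_J}M_J$ under $\pi$ is $X_I\times_{Y_J}M_J$, which is smooth of the expected dimension. So base change gives $\pi^*i_*q^*\simeq i_*q^*j_*p^*$, that is, $\Theta(\sF^J_I)\simeq F^J_I$. Every step of the construction preserves adjunctions, so $\Theta(\sR^J_I)\simeq R^J_I$ compatibly with units and counits. Finally, the kernels of $F^J_I$ and $R^J_I$ are bounded and coherent, with support proper over both factors. Hence the same is true of every $\Theta(N)$.
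\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-action}]
Put $T_{w,I}=\Theta(\sT_{w,I})$. As $\Theta$ preserves counits, $T_{s,\emptyset}\simeq T_s$. The relations follow from Propositions \ref{prps-bimodule-action} and \ref{prps-theta}, because replacing $R$ by $G$ shifts both sides of each relation by the same amount.

For uniqueness, let $T'$ be the image of $t_{w,I}$ in another such representation. Write $T=T_{w,I}$ and $F=F^{wI}_\emptyset$, and let $R$ be the right adjoint of $F$. By (B2) and (B3) there is an isomorphism $u\colon FT\to FT'$.

A homogeneous $a\in A$ of degree $m$ gives a morphism $\Theta(a)\colon\id[-2m]\to\id$ on $D(M_\emptyset)$. It is zero for large $m$, since $M_\emptyset$ is smooth. Let $1=a_0,a_1,\dots,a_r$ be a homogeneous basis of $A$ over $A^{wI}$, with degrees $m_i$. These elements give an isomorphism $\bigoplus_i\id[-2m_i]\simeq RF$. So by adjunction
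\[
u=F(u_0)+\sum_{i>0}\Theta(a_i)\circ F(u_i)\qquad\text{with}\quad u_i\colon T\to T'[-2m_i].
\]
The $\Theta(a_i)$ commute with all morphisms, and long products of those with $i>0$ vanish. Hence $u^{-1}(u-F(u_0))$ is nilpotent and $F(u_0)$ is an isomorphism. Since $\id$ is a summand of $RF$, so is $u_0$.
\end{proof}

\section{Skein relations}\label{section-skein}

Applying $\Theta$ to \eqref{eqn-loop} and \eqref{eqn-absorb-general} gives the two simplest relations:
\begin{equation}\label{eqn-geometric-loop}
R^K_IF^K_I\simeq\id\otimes H^*(P_K/P_I,k),\qquad T_{w,I}F^K_I\simeq F^K_{wI}[-\ell(w)]\quad(w\in W_K).
\end{equation}
In type A the first one says that splitting $a+b$ into $(a,b)$ and merging back multiplies by the cohomology of $\mathrm{Gr}(a,a+b)$. We now treat the composition in the other order.

\subsection{The general skein relation}

Let $I,J\subset S$, and let $x$ be the shortest element of a double coset $W_JxW_I$. Put $L=I\cap x^{-1}J$. We recall from \cite[Ch.~2]{GP} that $W_I\cap x^{-1}W_Jx=W_L$. Moreover, each element of the double coset is uniquely of the form $uxv$ with $v\in W_I$ and $u\in W_J$ shortest in $uW_{xL}$, and its length is $\ell(u)+\ell(x)+\ell(v)$. Define
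\[
E_x=R^J_{xL}\,T_{x,L}\,F^I_L\colon\ D(M_I)\to D(M_J).
\]

\begin{theorem}\label{thm-skein}
Let $I,J\subset K$. Let $x_1,\dots,x_r$ be the shortest representatives of the double cosets $W_J\backslash W_K/W_I$, listed in order of non-increasing length. There are morphisms of Fourier-Mukai transforms
\[
0=N_0\to N_1\to\dots\to N_r=F^K_JR^K_I
\]
such that $\Cone(N_{i-1}\to N_i)\simeq E_{x_i}[-\ell(x_i)]$.
\end{theorem}

We need a lemma on full flags. Choose any total order on $W$ which refines the Bruhat order. By \eqref{eqn-semiorth}, every object of $\mathcal K(\emptyset,\emptyset)$ has a filtration with one factor in each of the subcategories generated by the $\sT_w\sh m$, the larger $w$ coming first.

\begin{lemma}\label{lemma-factors}
The factor of $\sB_K$ at $w$ is $\sT_w[-\ell(w)]$ if $w\in W_K$, and is zero otherwise.
\end{lemma}

\begin{proof}
The second claim follows from (S1) and (S2). Let $w\in W_K$ and $l=\ell(w)$. By \eqref{eqn-semiorth} the factor is $C\otimes_A\sT_w$ for a bounded complex $C$ of graded free $A$-modules. By (S3), $\Hom^{\bullet\bullet}(\sB_K,\sD_w)$ is the cohomology of $C^\vee\sh l[-2l]$. On the other hand, \eqref{eqn-absorb} gives
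\[
\Hom^{\bullet\bullet}(\sB_K,\sD_w)=\Hom^{\bullet\bullet}(\sB_K\sT_{w^{-1}},A)=\Hom^{\bullet\bullet}(\sB_K\sh{-l}[l],A)=A\sh l[-l].
\]
Hence $C\simeq A[-l]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-skein}]
By Proposition \ref{prps-theta} it suffices to work in $\mathcal K(I,J)$, with $\sE_x=\sR^J_{xL}\sT_{x,L}\sF^I_L$. Below, $x$ and $y$ run over the shortest representatives of $W_J\backslash W/W_I$. Order them totally so that length is non-decreasing. The map sending $w$ to the shortest element of its double coset preserves the Bruhat order. So we may order $W$ in such a way that the double cosets are consecutive intervals.

Consider the functor $V=\sF_J(-)\sR_I\colon\mathcal K(I,J)\to\mathcal K(\emptyset,\emptyset)$ and its right adjoint $U=\sR_J(-)\sF_I$. By \eqref{eqn-loop},
\begin{equation}\label{eqn-UV}
UV(N)\simeq N\otimes H_J\otimes H_I .
\end{equation}
By \eqref{eqn-define-T} we have $U(\sT_x)\simeq\sR^J_{xL}\sR_{xL}\sF_{xL}\sT_{x,L}\sF^I_L\simeq\sE_x\otimes H_L$. So for $w\in W_JxW_I$, \eqref{eqn-absorb} gives
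\begin{equation}\label{eqn-UT}
U(\sT_w[-\ell(w)])\simeq\sE_x[-\ell(x)]\otimes H_L\sh{\ell(x)-\ell(w)} .
\end{equation}

Let $\mathcal T_x$ be the thick subcategory generated by the $\sT_w\sh m$ with $w\in W_JxW_I$. Let $\mathcal A_x$ be the thick subcategory generated by the $\sE_x\sh m$.

Suppose that $s\in J$ and $sw>w$. Then $\sB_s\sT_w$ is an extension of $\sT_w$ by $\sT_{sw}[-1]$, and $\sB_s\sT_{sw}[-1]\simeq\sB_s\sT_w\sh{-1}$. The same holds on the right for $s\in I$. Using (S1) we deduce:
\begin{itemize}
\item[$(*)$] $VU(\sT_x)=\sB_J\sT_x\sB_I$ is a summand of an iterated extension of objects $\sT_w[\ell(x)-\ell(w)]\sh m$ with $w\in W_JxW_I$.
\end{itemize}
In particular $V(\mathcal A_x)\subset\mathcal T_x$.

Now $\Hom^{\bullet\bullet}(\sE_x,\sE_y)$ is a summand of $\Hom^{\bullet\bullet}(VU(\sT_x),\sT_y)$. By $(*)$ and \eqref{eqn-semiorth} it vanishes when $x$ comes after $y$. When $x=y$, only the terms with $w=x$ contribute, and therefore
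\begin{equation}\label{eqn-no-ext}
\Hom(\sE_x,\sE_x\sh m[1])=0\quad\text{for all }m .
\end{equation}

The $\mathcal A_x$ are semiorthogonal thick subcategories, so their triangulated hull is thick. By \eqref{eqn-UV} and \eqref{eqn-UT} it is all of $\mathcal K(I,J)$. Thus $N=\sF^K_J\sR^K_I$ has a filtration with factors $N^x\in\mathcal A_x$, the larger $x$ coming first. It remains to identify them.

We have $V(N)=\sB_K$, so $V(N^x)$ is the component of $\sB_K$ in $\mathcal T_x$. If $x\notin W_K$ this is zero by Lemma \ref{lemma-factors}, and then $N^x=0$ by \eqref{eqn-UV}. If $x\in W_K$, it is an iterated extension of the $\sT_w[-\ell(w)]$ with $w\in W_JxW_I$, each taken once. Apply $U$. By \eqref{eqn-UT} and \eqref{eqn-no-ext} all the extensions split, so
\[
UV(N^x)\simeq\sE_x[-\ell(x)]\otimes\bigoplus_{w\in W_JxW_I}H_L\sh{\ell(x)-\ell(w)}\simeq\sE_x[-\ell(x)]\otimes H_J\otimes H_I .
\]
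The last step uses the description of the double coset recalled above.

Compare this with \eqref{eqn-UV}. The shift $\sh1$ acts freely on isomorphism classes of indecomposables, so their graded multiplicities are Laurent polynomials. We may therefore cancel $H_J\otimes H_I$ and conclude that $N^x\simeq\sE_x[-\ell(x)]$.
\end{proof}

\begin{cor}\label{cor-generation}
Let $I\subset K$, $x=w_Kw_I$ and $J=xI$. There is an exact triangle
\[
T_{x,I}[-\ell(x)]\to F^K_JR^K_I\to C,
\]
where $C$ is an iterated cone of compositions of forks, merges and crossings $T_{y,L}$ with $\ell(y)<\ell(x)$. Consequently every crossing is obtained from the forks and their adjoints by compositions, shifts and cones.
\end{cor}

\begin{proof}
Here $x=x_1$ and $E_x=T_{x,I}$, while the other $x_i$ are shorter. Every crossing is a length-additive product of crossings of this form \cite[\S2.3]{GP}. So the last claim follows by induction on length.
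\end{proof}

In type A, take $I=(a,b)$, $J=(b,a)$ and $K=(a+b)$, omitting from the notation the strands which take no part. The double cosets are indexed by the number $i$ of simple strands which run from the first block of $I$ to the first block of $J$. For such a coset $L=(i,a-i,b-i,i)$, and $x$ exchanges the two middle blocks. This gives \eqref{eqn-intro-skein}.

\subsection{Crossings with a simple strand}

Let $\mathbf G=\mathrm{SL}_n$, and take
\[
K=(b+1),\qquad I=(1,b),\qquad J=(b,1),\qquad L=(1,b-1,1).
\]
Write $F=F^K_I$ and $R=R^K_I$, with counit $\epsilon$. Let $h\in A^I$ be the coordinate of the simple strand. Then $1,h,\dots,h^b$ is a basis of $A^I$ over $A^K$. So $RF\simeq\id\oplus\id[-2]\oplus\dots\oplus\id[-2b]$ is generated by $\gamma=\Theta(h)\colon\id[-2]\to RF$.

The \emph{$\mathbb P$-twist} of $F$ \cite{Add} is the convolution of
\begin{equation}\label{eqn-P-twist}
FR[-2]\xrightarrow{(\epsilon FR-FR\epsilon)\circ F\gamma R}FR\xrightarrow{\ \epsilon\ }\id .
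\end{equation}
It is unique by \cite{AL22}. Part (2) below recovers, within our representation, the flop-flop formula for Mukai flops of \cite{Cau12,ADM}.

\begin{theorem}\label{thm-P-twist}
\begin{enumerate}
\item We have $T_{1,b}\simeq\Cone\bigl(F^K_JR^K_I\xrightarrow{\mu}R^J_LF^I_L\bigr)[b-1]$, where $\mu$ is the base change map of the multifork isomorphism $F^J_LF^K_J\simeq F^I_LF^K_I$.
\item The double crossing $T_{b,1}T_{1,b}$ is the $\mathbb P$-twist of $F$.
\end{enumerate}
The same holds with the two strands interchanged.
\end{theorem}

\begin{proof}
We work with bimodules. The proof of Theorem \ref{thm-skein} gives a triangle
\begin{equation}\label{eqn-two-term}
\sT_{1,b}[-b]\to\sF^K_J\sR^K_I\to\sR^J_L\sF^I_L .
\end{equation}
The middle term $A^J\otimes_{A^K}A^I$ is generated by $1\otimes1$ and so is indecomposable. Hence the second map is non-zero. It is therefore a non-zero multiple of the multiplication map to $A^L$, which is the base change map. This proves (1).

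In the same way, the case $J=I$ of Theorem \ref{thm-skein} gives
\begin{equation}\label{eqn-cone-counit}
\Cone(\sF\sR\xrightarrow{\epsilon}\id)\simeq\sR^I_{L'}\sT_{1,1}\sF^I_{L'},\qquad L'=(1,1,b-1).
\end{equation}
Now apply $\sT_{b,1}$ to \eqref{eqn-two-term}. By \eqref{eqn-absorb-general} the middle term becomes $\sF\sR\sh{-b}[b]$. By (B3), (B2), \eqref{eqn-absorb-general} and \eqref{eqn-cone-counit}, the last term becomes
\[
\sT_{b,1}\sR^J_L\sF^I_L\simeq\sR^I_{L'}\sT_{1,1}\sT_{b-1,1}\sF^I_L\simeq\Cone(\epsilon)\sh{1-b}[b-1].
\]
It follows that
\[
\sT_{b,1}\sT_{1,b}\simeq\Cone\bigl(\sF\sR\sh{-1}[1]\xrightarrow{u}\Cone(\epsilon)\bigr)\sh{1-b}[2b-2]
\]
for some $u$. The left side is invertible and hence indecomposable, so $u\ne0$.

The morphism $u$ is a bimodule map $\sF\sR\sh{-1}\to\sF\sR$ with $\epsilon u=0$. It is thus multiplication by an element of degree one in the kernel of $A^I\otimes_{A^K}A^I\to A^I$. Any such element is a multiple of $h\otimes1-1\otimes h$, and $\Theta$ takes this to the first map of \eqref{eqn-P-twist}. Since $\Theta$ turns $\sh{1-b}[2b-2]$ into the trivial shift, (2) follows. The argument with the strands interchanged is identical.
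\end{proof}

\section{An example}\label{section-example}

Let $V$ be a $3$-dimensional vector space and let $\mathbf G=\mathrm{SL}(V)$. Then $T_{1,2}$ is an equivalence $D(T^*\mathbb P(V))\to D(T^*\mathbb P(V^\vee))$. We compute its kernel by Theorem \ref{thm-P-twist}(1).

Here $M_K$ is a point, and $F^K_I$ sends $k$ to the structure sheaf of the zero section. So the kernel of $F^K_JR^K_I$ is $\omega_{\mathbb P(V)}\boxtimes\mathcal O_{\mathbb P(V^\vee)}[-2]$.

Next, $M_L=T^*\mathrm{Fl}_3$. The two divisors in it which define $F^I_L$ and $R^J_L$ meet transversally. Their intersection $Z$ is the common blow-up of $T^*\mathbb P(V)$ and $T^*\mathbb P(V^\vee)$ along the zero sections. So the kernel of $R^J_LF^I_L$ is $\mathcal L[-1]$, where the line bundle $\mathcal L$ on $Z$ is the restriction of the normal bundle of the second divisor.

The kernel $\mathcal P$ of $T_{1,2}$ is therefore a sheaf, and it fits into an exact sequence
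\[
0\to\mathcal L\to\mathcal P\to\omega_{\mathbb P(V)}\boxtimes\mathcal O_{\mathbb P(V^\vee)}\to0 .
\]
Up to line bundles on the two factors, $\mathcal L$ is the kernel of the naive transform of the Mukai flop. In \cite[\S5]{AL12} the failure of that transform to be an equivalence was found to be a line bundle on a product of zero sections. The skein relation corrects $\mathcal L$ by a sheaf of the same kind, which comes from letting all three strands touch.

For $\mathbf G=\mathrm{SL}_4$ we meet the first crossing with no simple strand. Let $I=J=(2,2)$, so that $M_I=T^*\mathrm{Gr}(2,4)$, and let $\mathcal O_0$ be the structure sheaf of its zero section. The double cosets are represented by $s_2s_1s_3s_2$, $s_2$ and $1$. Theorem \ref{thm-skein} gives two exact triangles
\begin{gather*}
T_{2,2}[-4]\to\mathbf R\!\Hom(\mathcal O_0,-)\otimes\mathcal O_0\to C,\\
R^I_\emptyset\,T_{s_2}F^I_\emptyset[-1]\to C\to\id .
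\end{gather*}
Thus the autoequivalence $T_{2,2}$ is assembled from the zero section, the identity, and a single spherical twist on $T^*\mathrm{Fl}_4$. By \eqref{eqn-geometric-loop} it sends $\mathcal O_0$ to $\mathcal O_0[-4]$.

\end{document}
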